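\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\git}{/\!\!/}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
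\newcommand{\tcM}{\widetilde{\cM}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\obMz}{\overline{\bM}_{0,0}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Hecke curves and binary quadratic forms]
{Hecke curves, binary quadratic forms and stable maps of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiem's description of the space of degree 2 stable
maps to the moduli space of rank 2 stable bundles with fixed odd determinant
on a curve: there are two irreducible components, both are Kirwan partial
desingularizations, and they meet transversely. We write a Hecke curve as a
vector valued binary quadratic form. The first derivative of this form reduces
all degenerations of Hecke curves to one explicit family of plane conics.
Normality and transversality then follow from a tangent space argument.
\end{abstract}
\maketitle

\section{Introduction}

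Fix a smooth complex projective curve $X$ of genus $g\ge3$ and a point
$x\in X$. Stable rank 2 bundles with determinant $\cO_X(-x)$ have a smooth
projective fine moduli space $\cN$. The ample generator $\Theta$ of its Picard
group satisfies $K_\cN=\Theta^{-2}$ \cite{Ra} and is very ample \cite{BV}.
Thus
\[ \cN\subset\pp V,\qquad V=H^0(\cN,\Theta)^\vee , \]
where $\pp V$ is the space of lines in $V$. Degrees of curves refer to this
embedding.

\begin{problem}
Find the irreducible components of the space $\obMz(\cN,d)$ of genus $0$
stable maps of degree $d$, and determine how they meet.
\end{problem}

Lines were described by Mu\~noz \cite{Mu}; see also Sun \cite{Sun}. Castravet
\cite{Cas} studied maps with smooth domain in every degree. This paper is about
$\bM=\obMz(\cN,2)$, for which the problem was solved by Kiem \cite{Kiem}.

Two quotients enter the answer. The first is the $(3g-2)$-dimensional moduli
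space $\cM_X$ of semistable rank 2 bundles whose determinant is $\cO_X(y-x)$
for some $y\in X$. The elementary modifications at $y$ of a stable bundle
$E\in\cM_X^s$ sweep out a conic in $\cN$, the \emph{Hecke curve} of $E$
\cite{NR}. For the second, take a Poincar\'e bundle $\cL$ on $J\times X$, where
$J=Pic^0(X)$, and let $\cW=R^1{\pi_J}_*\cL^{-2}(-x)$, a bundle of rank $g$ on
$J$. Let $\cW_0$ be its restriction to
\[ \tX=\{\xi\in J\,|\,\xi^2\cong\cO_X(y-x)\text{ for some }y\in X\}, \]
which is a smooth curve because squaring is \'etale on $J$. We write $\tcM_X$,
$\tQ_J$ and $\tQ_{\tX}$ for Kirwan's partial desingularizations \cite{K1,K2} of
\[ \cM_X,\qquad \pp\Hom(sl(2)^\vee,\cW)\git PGL(2),\qquad
\pp\Hom(sl(2)^\vee,\cW_0)\git PGL(2). \]

\begin{theorem}[Kiem]\label{main}
(1) The map which sends $E\in\cM_X^s$ to its Hecke curve extends to an
isomorphism of $\tcM_X$ onto an irreducible component of $\bM$.

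(2) The scheme $\bM$ is reduced and has exactly one other component, which is
$\obMz(\pp\cW/J,2)\cong\tQ_J$. The two components meet transversely along
$\obMz(\pp\cW_0/\tX,2)\cong\tQ_{\tX}$.
\end{theorem}

Since a double cover of a line has an automorphism, transversality is
understood on deformation spaces, as in \cite{Kiem}. Precisely, we show that
along the intersection the moduli stack has smooth charts of the form
\begin{equation}\label{normalform}
u_0u_1=u_0u_2=\cdots=u_0u_{g-1}=0,
\end{equation}
where $u_0,\dots,u_{g-1}$ are part of a coordinate system on a manifold.

The proof in \cite{Kiem} obtains the morphism $\tcM_X\to\bM$ by adapting a
construction of Choe, Choy and Kiem \cite[\S\S5,6]{CCK}. There one blows up the
family of curves and modifies the family of bundles, separately over the two
singular strata of $\cM_X$, and follows the process with transition matrices.
Normality and transversality are then deduced from the splitting types of
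$T\cN$ on lines and conics, from a comparison of these splittings at a node,
and from the transition matrices again.

We replace both steps. Since a Hecke curve is a conic in $\pp V$, it is given by
a form $\sigma=as^2+bst+ct^2$ with $a,b,c\in V$. At a base point, the
derivative of $\sigma$ is a Kodaira--Spencer class (Lemma \ref{key}). It follows
that $\sigma$ carries the Kirwan blowups for $\cM_X$ to the Kirwan blowup for
quadratic forms. So the only degenerating family of curves that we construct,
for either component, is $uw=\e^2v^2$. For the second step, we note that the
extension component is a smooth hypersurface $u_0=0$ in a minimal ambient
manifold. All equations of $\bM$ are therefore divisible by $u_0$, and a first
order calculation forces \eqref{normalform}.

Several ingredients are known, and we include their short proofs. The
classification in \S3 follows the method of \cite{Br,Cas,Sun,Kiem}. Lemma
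\ref{meet} is part of \cite[6.19]{NR}, and the isomorphism in Proposition
\ref{proj} is from \cite[\S4]{Kiem}. The elementary modification in Lemma
\ref{key} goes back to Langton \cite{La} and is used in a similar way in
\cite{Be,Th,CCK}. For smooth domains Lemma \ref{unobs} is an argument of
Castravet \cite{Cas}, and the sequence \eqref{borel} is used in \cite{Kiem},
following \cite{NR}. Apart from the facts about $\cN$ stated above, we quote
only Kirwan's construction, Luna's slice theorem, standard deformation theory,
and the foundations of stable maps \cite{FP}. The comparison with the Hilbert
and Chow schemes in \cite[\S7]{Kiem} is a separate result which we do not
discuss.

In \S2 and \S3 we list the points of $\bM$. Conics in a projective space are
treated in \S4, and Hecke curves are reduced to them in \S5. The proof of
Theorem \ref{main} is completed in \S6.

\section{Two kinds of rational curves in $\cN$}

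On a product $C\times X$ we denote the projections by $p$ (to $C$) and $\pi$
(to $X$). A map $f:C\to\cN$ is given by a bundle $\cF$ on $C\times X$, unique up
to a line bundle from $C$. Its bundle $\ad\cF$ of traceless endomorphisms
satisfies $p_*\ad\cF=0$ and $R^1p_*\ad\cF=f^*T\cN$. Hence
\begin{equation}\label{leray}
H^i(C,f^*T\cN)=H^{i+1}(C\times X,\ad\cF).
\end{equation}
For $C=\pp^1$, Riemann--Roch gives $\deg f^*T\cN=c_2(\ad\cF)$, that is,
\begin{equation}\label{degree}
\deg f=2c_2(\cF)-\tfrac12c_1(\cF)^2 .
\end{equation}

\subsection{Hecke curves}
Let $E$ have rank 2 and determinant $\cO_X(y-x)$. For a line $\ell\subset E_y$
put $E^\ell=\ker(E\to E_y/\ell)$. A line subbundle $\xi\subset E$ lies in
$E^\ell$ exactly when $\xi_y=\ell$. Therefore all the $E^\ell$ are stable if and
only if $E$ is stable. If $E$ is semistable, then $E^\ell$ is unstable exactly
when $\ell=\xi_y$ for a line subbundle $\xi\subset E$ of degree 0.

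The $E^\ell$ form a family $\cF$ over $\pp E_y=\pp^1$, defined by
\begin{equation}\label{hecke}
0\to\cF\to\pi^*E\to\cO_{\pp^1\times y}(1)\to0 .
\end{equation}
For stable $E$ this is the Hecke curve. It has degree 2, as $c_1(\cF)^2=0$ and
$c_2(\cF)=1$. It determines $y$ and $E$: indeed $\cF$ is normalized by being
trivial on $\pp^1\times z$ for $z\ne y$, and $\pi_*\cF=E(-y)$.

\subsection{Spaces of extensions}
For $\xi\in J$, the fiber of $\cW$ is the $g$-dimensional space
$W_\xi=\Ext^1(\xi,\xi^{-1}(-x))$. A nonsplit extension is stable, because a line
subbundle of degree $\ge0$ would split it. So the universal extension
\begin{equation}\label{ext}
0\to\cO(1)\boxtimes\xi^{-1}(-x)\to\cF\to\cO\boxtimes\xi\to0
\end{equation}
defines a map $\pp W_\xi\to\cN\subset\pp V$, and these maps form a morphism
$\pp\cW\to\cN$. On a line in $\pp W_\xi$ we have $c_2=0$ and $c_1^2=-2$. By
\eqref{degree}, $\pp W_\xi\to\pp V$ is a linear embedding. From now on we regard
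$W_\xi$ as a subspace of $V$.

\begin{lemma}\label{meet}
If $\xi_1\ne\xi_2$ and $\pp W_{\xi_1}$ meets $\pp W_{\xi_2}$, then
$\xi_1\xi_2\cong\cO_X(y-x)$ for some $y$, and there is only one common point.
\end{lemma}
\begin{proof}
A common point $F$ surjects onto $\xi_1$ and $\xi_2$ with different kernels. So
$F$ embeds in $E=\xi_1\oplus\xi_2$ with cokernel of length one, supported at some
point $y$. Then $\det E\cong\cO_X(y-x)$ and $F=E^\ell$. By stability $\ell$ is
neither of the two coordinate lines, and $Aut(E)$ is transitive on the others.
\end{proof}

\section{Classification of stable maps of degree 2}

The domain of a degree 2 stable map is either $\pp^1$ or a union of two
components of degree 1. Indeed, a contracted component would force the dual tree
to have three leaves, each of positive degree.

\begin{proposition}\label{class}
Each point of $\bM$ is of exactly one of the following types:
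\begin{enumerate}
\item[(i)] the Hecke curve of a bundle $E\in\cM_X^s$;
\item[(ii)] a stable map to $\pp W_\xi$, where $\xi\in J$;
\item[(iii)] a pair of lines $l_i\subset\pp W_{\xi_i}$ glued at a common point,
where $\xi_1\ne\xi_2$ and $\xi_1\oplus\xi_2\in\cM_X$.
\end{enumerate}
The map determines $E$, $\xi$ or $\{\xi_1,\xi_2\}$ respectively.
\end{proposition}
\begin{proof}
Let $f:\pp^1\to\cN$ have degree $d\in\{1,2\}$. Twist $\cF$ so that its
restriction to a general $\pp^1\times z$ is $\cO(a)\oplus\cO$ with $a\ge0$.

Suppose $a>0$. Write the line bundle $\pi_*\cF(-a)$ as $\xi^{-1}(-x)$. The
evaluation map $\cO(a)\boxtimes\xi^{-1}(-x)\to\cF$ has no zero on a general fiber
of $\pi$. It does not vanish on a whole fiber, since we took the full direct
image. So its zero scheme has finite length $n$, and \eqref{degree} reads
\[ d=2n+a(2\deg\xi+1). \]
Stability gives $\deg\xi\ge0$. Hence $n=\deg\xi=0$, and $f$ maps into
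$\pp W_\xi$.

Suppose $a=0$. Then $c_1(\cF)^2=0$, so $d=2$ and $c_2(\cF)=1$. For any rank 2
bundle $\cG$ which is trivial on a general fiber of $\pi$, Riemann--Roch gives
\[ c_2(\cG)=-\chi(\cG(-1))=\mathrm{length}\,R^1\pi_*\cG(-1)\ge0 . \]
Equality holds exactly when $\cG$ is trivial on every fiber, that is, pulled back
from $X$. Thus $\cF|_{\pp^1\times y}\cong\cO(m)\oplus\cO(-m)$ for some $y$ and
some $m>0$. The kernel $\cG$ of $\cF\to\cO_{\pp^1\times y}(-m)$ has $c_2=1-m$. So
$m=1$ and $\cG=\pi^*E(-y)$ for a bundle $E$ on $X$. The inclusion
$\cF\subset\cG\otimes\pi^*\cO_X(y)$ is \eqref{hecke}, and $f$ is a Hecke curve.

A Hecke curve has $a=0$, so by \eqref{ext} it lies in no $\pp W_\xi$. The
remaining assertions follow from \S2.1 and Lemma \ref{meet}.
\end{proof}

\section{Quadratic forms and conics in projective space}

We first recall Kirwan's construction. Let $Y$ be the semistable locus for a
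reductive group acting linearly on a projective variety. Assume that $Y$ is smooth
and irreducible and has stable points. If some stabilizer is infinite, the points
with stabilizer of the largest dimension form a smooth closed subvariety $Z$. One
blows up $Z$ and keeps the semistable points. By \cite[\S\S6,7]{K1} and
\cite[Theorem 2.4]{Re}, these are
\begin{itemize}
\item the points of $Y$ whose orbit closure misses $Z$, and
\item for $z\in Z$, the points of the projectivized normal space $\pp N_z$ which
are semistable for the stabilizer of $z$.
\end{itemize}
One repeats this until all points are stable. The quotient is then the partial
desingularization.

Let $U$ be a vector space of dimension at least 3, and let
$S=H^0(\pp^1,\cO(2))\cong sl(2)$. The points of
$P(U)=\pp(S\otimes U)=\pp\Hom(sl(2)^\vee,U)$ are classes of forms
\[ \alpha=as^2+bst+ct^2,\qquad a,b,c\in U . \]
By the Hilbert--Mumford criterion, $\alpha$ is stable if and only if it has no
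zero on $\pp^1$. So $P(U)^s$ is the space of degree 2 maps $\pp^1\to\pp U$. A
strictly semistable form is equivalent to $bst+ct^2$ with $b\ne0$, and it
degenerates to $bst$. Kirwan's center is therefore the union $P_1(U)$ of the
orbits of the points $[bst]$, which is the semistable rank one locus. The
stabilizer of $[bst]$ is generated by the diagonal torus and the exchange of $s$
and $t$. The normal space to $P_1(U)$ there is
\begin{equation}\label{normal}
(U/\cc b)\,s^2\oplus(U/\cc b)\,t^2 .
\end{equation}
After one blowup we are left with a variety $\tP(U)$ consisting of $P(U)^s$ and
the orbits of the normal directions $[as^2+ct^2]$ with $a$ and $c$ both nonzero in
$U/\cc b$. The partial desingularization is $\tQ(U)=\tP(U)/PGL(2)$.

\begin{proposition}\label{proj}
The natural map $P(U)^s\to\obMz(\pp U,2)$ extends to a morphism $\phi$ on
$\tP(U)$. It sends the normal direction $[as^2+ct^2]$ at $[bst]$ to the lines
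$\pp\langle a,b\rangle$ and $\pp\langle b,c\rangle$ glued at $[b]$. It induces an
isomorphism $\tQ(U)\cong\obMz(\pp U,2)$.
\end{proposition}
\begin{proof}
For $0\ne h\in U^\vee$ let $A_h=\{\alpha\,|\,h(\alpha)=st\}$. The action map
$PGL(2)\times A_h\to P(U)$ is smooth, being a base change of the map of $PGL(2)$
onto the open orbit of $[st]$ in $\pp S$. As $h$ varies its images cover $P_1(U)$,
and the inverse image of $P_1(U)$ is $\{a=c=0\}$. Blowing up commutes with smooth
base change, and regularity of a rational map can be tested on a smooth cover. By
invariance it is thus enough to extend the map over the family
\[ \e as^2+bst+\e ct^2,\qquad \e\in\cc,\quad a,c\in\ker h-\{0\},\quad h(b)=1, \]
whose parameter space smoothly covers the relevant open part of the blowup of
$A_h$.

Consider the flat family of plane conics and maps
\begin{equation}\label{conic}
\{uw=\e^2v^2\}\longrightarrow\pp U,\qquad [u:v:w]\mapsto[ua+vb+wc].
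\end{equation}
There is no base point. Indeed, if $ua+vb+wc=0$, then applying $h$ gives $v=0$, so
$uw=0$, and hence $u=w=0$. For $\e\ne0$, the parametrization
$[\e s^2:st:\e t^2]$ identifies \eqref{conic} with the given map. For $\e=0$ it is
the stated pair of lines. This constructs $\phi$.

Orbits in $P(U)^s$ correspond bijectively to stable maps with smooth domain. An
orbit in the exceptional divisor amounts to a point $[b]$ and an unordered pair of
points of $\pp(U/\cc b)$, that is, to a stable map with reducible domain. So
$\tQ(U)\to\obMz(\pp U,2)$ is bijective. The target is normal
\cite[Theorem 2]{FP}, and Zariski's main theorem applies.
\end{proof}

The isomorphism is $GL(U)$-equivariant. Applying it in local trivializations of
$\cW$, we get
\begin{equation}\label{relative}
\tQ_J\cong\obMz(\pp\cW/J,2),\qquad \tQ_{\tX}\cong\obMz(\pp\cW_0/\tX,2).
\end{equation}
The first space is irreducible of dimension $g+(3g-4)=4g-4$.

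\section{Hecke curves and the Kirwan blowups}

\subsection{The two centers}
Write $\cM_X=R\git G$ as usual, with $R$ a smooth irreducible locally closed
subvariety of a Quot scheme and $G$ a projective linear group. Let $\cE$ be the
universal bundle on $R\times X$. At a point $r$ with bundle $E$, the stabilizer is
$Aut(E)/\cc^*$, and the Kodaira--Spencer map identifies the normal space to the
orbit with $H^1(\ad E)\oplus T_yX\subset H^1(End\,E)$. Luna's slice theorem gives
the two centers, as in \cite[\S3]{K2}.
\begin{enumerate}
\item[(a)] The first center $Z$ is the locus $E\cong\xi\oplus\xi$, $\xi\in\tX$. The
stabilizer is $PGL(2)$ and the normal space is $sl(2)\otimes H^1(\cO_X)$.
\item[(b)] Away from the first exceptional divisor, the second center $Z_1$ is the
locus $E\cong\xi_1\oplus\xi_2$ with $\xi_1\ne\xi_2$. Its normal space is
$H^1(\xi_1^{-1}\xi_2)\oplus H^1(\xi_2^{-1}\xi_1)$, on which the stabilizer $\cc^*$
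acts with opposite weights.
\item[(c)] $Z_1$ meets each exceptional fiber $P(H^1(\cO_X))$ transversely along
$P_1(H^1(\cO_X))$, so its normal space there is \eqref{normal}.
\end{enumerate}
To see (c), note that the blowup of the linear slice is the product of $T_yX$ and
the total space of $\cO(-1)$. The torus fixing $[bst]$ acts trivially on $T_yX$ and
on the fiber of $\cO(-1)$. So in the slice $Z_1$ is the full inverse image of
$P_1(H^1(\cO_X))$.

Let $\widetilde R$ be the result of the two steps, so that
$\tcM_X=\widetilde R/G$. A nonsplit strictly semistable bundle degenerates into one
of the centers and is discarded. Hence $\widetilde R$ consists of the stable locus
$R^s$, a copy of $\tP(H^1(\cO_X))$ over each point of $Z$, and the normal directions
$[v_1:v_2]$ with $v_1,v_2\ne0$ over each point in (b). The fibers of
$\tcM_X\to\cM_X$ are accordingly
\begin{equation}\label{fibers}
\text{a point},\qquad \tQ(H^1(\cO_X)),\qquad
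\pp H^1(\xi_1^{-1}\xi_2)\times\pp H^1(\xi_2^{-1}\xi_1).
\end{equation}

\subsection{The quadratic form of a bundle}
Let $\cE_y$ be the restriction of $\cE$ to the graph of $y:R\to X$, and let
$\cH=\pp\cE_y$. The bundles $F=E^\ell$ form a family $\cF$ over $\cH$, which is a
subsheaf of the pull-back of $\cE$. Let $\Sigma\subset\cH$ be the locus where $F$ is
unstable. At $\tau\in\Sigma$ the destabilizing subbundle $\xi\subset F$ has degree 0.
The Kodaira--Spencer map of $\cF$ induces
\[ \kappa:T_\tau\cH\to H^1(\ad F)\to\Ext^1(\xi,F/\xi)=W_\xi\subset V . \]
The inclusion $F/\xi=(E/\xi)(-y)\subset E/\xi$ gives a surjection
$j_\xi:W_\xi\to\Ext^1(\xi,E/\xi)$. Let $w\in T_\tau\cH$, and let
$v\in\Ext^1(E,E)$ be its Kodaira--Spencer class for $\cE$. Since $\cF\to\cE$ is a
morphism of families, the two Kodaira--Spencer classes of $w$ have the same image in
$\Ext^1(F,E)$. Therefore
\begin{equation}\label{compat}
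j_\xi\,\kappa(w)=\text{the image of $v$ in }\Ext^1(\xi,E/\xi).
\end{equation}

\begin{lemma}\label{key}
There are a line bundle $\Lambda$ on $\cH$ and a section $\sigma$ of
$\Lambda\otimes V$ which vanishes exactly on $\Sigma$ and defines the classifying map
$\cH-\Sigma\to\cN\subset\pp V$. At each point of $\Sigma$, the derivative of $\sigma$
is a nonzero multiple of $\kappa$.
\end{lemma}
\begin{proof}
The bundle $E(-y)$ is the kernel of a surjection $F\to\cc_y$, and such a surjection
extends over any first order deformation of $F$. So every deformation of $F$ with
fixed determinant comes from one of $(E,\ell)$. In other words
$T_\tau\cH\to H^1(\ad F)$ is onto. In a family of bundles on a curve with this
property, a Harder--Narasimhan stratum is smooth, carries a relative
Harder--Narasimhan filtration, and has normal space $\Ext^1(\xi,F/\xi)$ via $\kappa$.
(See \cite[\S15.4]{LP}; tensoring with $\cL$ reduces the case of fixed determinant to
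that of a complete family.) This applies to $\Sigma$.

Let $\rho:\widehat\cH\to\cH$ be the blowup along $\Sigma$, with exceptional divisor
$D$. Let $\cF'$ be the kernel of the map from $\rho^*\cF$ onto the line bundle on
$D\times X$ formed by the quotients $F/\xi$. Take an arc in $\cH$ with parameter $\e$,
passing through $\tau$ with tangent vector $w\notin T_\tau\Sigma$. Along the lifted
arc, the modification replaces local frames $(e_1,e_2)$, where $e_1$ spans $\xi$ at
$\e=0$, by $(e_1,\e e_2)$. Its effect on transition matrices is
\[ \begin{pmatrix}\alpha&\beta\\ \e\gamma&\delta\end{pmatrix}\longmapsto
\begin{pmatrix}\alpha&\e\beta\\ \gamma&\delta\end{pmatrix}. \]
At $\e=0$ the entries $\gamma$ represent $\kappa(w)$, so the new bundle is the
extension $[\kappa(w)]\in\pp W_\xi$. Hence $\cF'$ defines a morphism
$\varphi:\widehat\cH\to\cN$, which on each fiber of $D\to\Sigma$ is the linear
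embedding given by $\kappa$.

It follows that $\varphi^*\Theta(D)$ is trivial on these fibers, and so equals
$\rho^*\Lambda$ for some $\Lambda$. Multiply the nowhere vanishing section of
$\varphi^*\Theta\otimes V$ which defines $\varphi$ by the equation of $D$. The
product descends to a section $\sigma$ on $\cH$. Along the arc above, $\sigma$
vanishes to order exactly one, with leading coefficient proportional to $\kappa(w)$.
Thus $d\sigma$ and $\kappa$ are injective linear maps on the normal space with the
same projectivization, so they are proportional.
\end{proof}

Hecke curves have degree 2, so $\Lambda$ has degree 2 on the fibers of $\cH\to R$.
After choosing a frame of $\cE_y$ and an isomorphism $\Lambda\cong\cO(2)$ locally on
$R$, we can therefore view $\sigma$ as a function $as^2+bst+ct^2$ on $R$ with values
in $S\otimes V$. On $R^s$ the Hecke curve is $\phi([\sigma])$.

\subsection{Extension over the blowups}
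We shall use the following property of blowups. Suppose that a morphism of smooth
varieties maps a smooth center $Z$ into a smooth center $Z'$, and that its derivative
on normal spaces is injective at $z\in Z$. By Nakayama's lemma the ideal of $Z'$
generates that of $Z$ near $z$. So near $z$ the morphism lifts to the blowups, and
over $z$ the lift is the projectivized normal derivative.

\begin{theorem}\label{psi}
The map $\cM_X^s\to\bM$ extends to an injective morphism $\psi:\tcM_X\to\bM$. Its
image consists of the maps of types (i) and (iii), and those of type (ii) with
$\xi\in\tX$.
\end{theorem}
\begin{proof}
Let $r\in R$ represent $E=\xi_1\oplus\xi_2$. Choose the frame near $r$ so that the
summands correspond to $[1:0]$ and $[0:1]$ at $r$. We claim that $[\sigma]$ lifts to
a morphism from a neighborhood of the fiber of $\widetilde R$ over $r$ to $\tP(V)$.

\emph{Case $\xi_1\ne\xi_2$.} The form $\sigma(r)$ vanishes exactly at $[1:0]$ and
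$[0:1]$, so $\sigma(r)=bst$ with $b\ne0$. The same reasoning at nearby points shows
that $[\sigma]$ maps $Z_1$ into $P_1(V)$. At the point $(r,[1:0])$ of $\Sigma$, the
derivative of $\sigma$ along $\pp^1$ is $b$ and its derivative along $R$ is $da$.
Apply Lemma \ref{key} and \eqref{compat} to each. The first shows that $b$ lies in
the kernel of $j_{\xi_1}$, which is a line because $h^1(\xi_1^{-1}\xi_2)=g-1$. Thus
\[ H^1(\xi_1^{-1}\xi_2)=W_{\xi_1}/\cc b\subset V/\cc b . \]
The second shows that $da(v_1,v_2)=v_1$ in $V/\cc b$, up to a nonzero constant. The
same holds for $dc$ and $v_2$. Up to these constants, the normal derivative of
$[\sigma]$ is the injection $(v_1,v_2)\mapsto v_1s^2+v_2t^2$ into \eqref{normal}.
This proves the claim. By Proposition \ref{proj}, the third space in \eqref{fibers}
is mapped bijectively onto the set of pairs of lines $l_i\subset\pp W_{\xi_i}$ through
the common point $[b]$.

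\emph{Case $\xi_1=\xi_2=\xi$.} Here $\sigma$ vanishes along $Z$. By Lemma \ref{key},
applied at every $\ell\in\pp^1$, its normal derivative is a map
\[ d\sigma:sl(2)\otimes H^1(\cO_X)\to S\otimes W_\xi . \]
Expand $v$ in a basis of $H^1(\cO_X)$. If $d\sigma(v)=0$, then by \eqref{compat} the
coefficients are traceless matrices preserving every line $\ell$, so $v=0$. As both
spaces have dimension $3g$, the map $d\sigma$ is an isomorphism. Hence $[\sigma]$
extends over the first blowup, and it maps the exceptional fiber isomorphically onto
$P(W_\xi)\subset P(V)$.

As a section of $\pp(S^2\cE_y^\vee\otimes V)$, the class $[\sigma]$ is
$G$-equivariant on $R^s$, hence wherever it is defined. Since $PGL(2)$ has no
nontrivial characters, $d\sigma$ is $PGL(2)$-equivariant. By Schur's lemma it comes
from an isomorphism $H^1(\cO_X)\cong W_\xi$. Together with the first case, this shows
that $[\sigma]$ maps $Z_1$ into $P_1(V)$. By (c), its normal derivative at a point over
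$r$ is the inclusion of \eqref{normal} for $U=W_\xi$ into \eqref{normal} for $U=V$. So
$[\sigma]$ lifts to the second blowup, and over $r$ the lift is
$\tP(H^1(\cO_X))\cong\tP(W_\xi)\subset\tP(V)$. This proves the claim. By Proposition
\ref{proj}, the second space in \eqref{fibers} is mapped bijectively onto
$\obMz(\pp W_\xi,2)$.

Composing the local lifts with $\phi$, we extend the family of Hecke curves to a
morphism $\widetilde R\to\obMz(\pp V,2)$. It is $G$-invariant and factors through the
closed subscheme $\bM$, because this is so on the dense open set $R^s$. It therefore
descends to $\psi$. We have described $\psi$ on each fiber \eqref{fibers}. Injectivity
and the description of the image now follow from Proposition \ref{class} and Lemma
\ref{meet}.
\end{proof}

\section{Local equations of the moduli space}

Let $\fM$ be the stack of stable maps with coarse space $\bM$. Let $\fM_H$ be the
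reduced closed substack supported on the image of $\psi$. It is irreducible of
dimension $3g-2$, and Hecke curves are dense in it. Let $\fM_E$ be the stack of degree
2 stable maps to the fibers of $\pp\cW\to J$. It is smooth and proper over $J$, of
total dimension $4g-4$.

\begin{proposition}\label{local}
The natural map $\fM_E\to\fM$ is a closed immersion. At a map of type (ii) with
$\xi\in\tX$, the stack $\fM$ has a smooth chart \eqref{normalform} in which $\fM_E$ is
$\{u_0=0\}$ and $\fM_H$ is $\{u_1=\dots=u_{g-1}=0\}$. At all other points $\fM$ is
smooth.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{class} and Theorem \ref{psi}, the irreducible stacks $\fM_H$ and
$\fM_E$ cover $\fM$, neither contains the other, and their common points are the points
of $\fM_E$ over $\tX$. By Proposition \ref{local}, $\fM$ is reduced, $\fM_H$ is smooth,
and the intersection is transverse. In particular the scheme theoretic intersection is
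reduced, so it is $\fM_E\times_J\tX$.

Taking invariants of a finite group is exact. Hence closed immersions, intersections and
reducedness pass to coarse spaces, and \eqref{relative} gives (2). The coarse space of
the smooth stack $\fM_H$ is normal, and $\psi$ maps $\tcM_X$ bijectively onto it.
Zariski's main theorem gives (1).
\end{proof}

It remains to prove Proposition \ref{local}. Given a stable map $f:C\to\cN$, choose a
versal deformation $\cC\to B$ of $C$; the base $B$ is smooth. Let $Y$ be the scheme of
degree 2 stable maps from the fibers of $\cC$ to $\cN$. It is a smooth chart of $\fM$.
The relative tangent space of $Y/B$ at $f$ is $H^0(f^*T\cN)$, and $Y\to B$ is smooth at
$f$ if $H^1(f^*T\cN)=0$ \cite[II.1.7]{Ko}. Let $Y_H$ and $Y_E$ be the pull-backs of
$\fM_H$ and $\fM_E$ to $Y$. A family of maps from genus 0 curves to $J$ factors through
its base, so $Y_E$ is open in the scheme of maps from the fibers of $\cC$ to $\pp\cW$. It
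is smooth over $B\times J$, because $\pp\cW$ is locally trivial and the tangent bundle of
a projective space is globally generated.

\begin{lemma}\label{unobs}
If $f$ is of type (i) or (iii), then $H^1(f^*T\cN)=0$.
\end{lemma}
\begin{proof}
By \eqref{leray} this group is $H^1(X,R^1\pi_*\ad\cF)$. So it is enough to show that
$R^1\pi_*\ad\cF$ is torsion, that is, $H^1(\ad\cF|_{C\times z})=0$ for general $z$. In
type (i), $\cF|_{C\times z}$ is trivial. In type (iii) it is $\cO(1)\oplus\cO$ on each
line. If $F$ is the bundle at the node, the two subbundles $\cO(1)$ restrict there to the
fibers at $z$ of $\xi_i^{-1}(-x)\subset F$. These are distinct for general $z$, and then
$\cF|_{C\times z}\cong\cO(1,0)\oplus\cO(0,1)$. None of $\cO$, $\cO(1,-1)$, $\cO(-1,1)$
has a nonzero $H^1$ on $C$.
\end{proof}

\begin{lemma}\label{tangent}
Let $A$ be $\cc$ or $\cc[\e]/(\e^2)$. Let $e_A:C_A\to\pp\cW$ be an $A$-point of $Y_E$ over
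$\xi_A\in J(A)$, and let $f_A$ be the induced map to $\cN$. There is an exact sequence,
compatible with reduction modulo $\e$,
\[ 0\to H^0(e_A^*T\pp\cW)\to H^0(f_A^*T\cN)\to H^0(X_A,\xi_A^2(x)). \]
\end{lemma}
\begin{proof}
Put $L=e_A^*\cO(1)$. Let $\fb\subset\ad\cF$ consist of the endomorphisms preserving the
line subbundle in \eqref{ext}. On $C_A\times X$ we have
\begin{equation}\label{borel}
0\to\fb\to\ad\cF\to L^{-1}\boxtimes\xi_A^2(x)\to0 .
\end{equation}
The variety $\pp\cW$ is the moduli space of bundles in $\cN$ with a line subbundle of
degree $-1$. So $e_A^*T\pp\cW=R^1p_*\fb$, and $\fb\subset\ad\cF$ induces the derivative of
$\pp\cW\to\cN$. As in \eqref{leray}, the first two groups in the lemma are $H^1(\fb)$ and
$H^1(\ad\cF)$. Since $L$ is ample of degree 2, we have $H^0(C_A,L^{-1})=0$ and
$H^1(C_A,L^{-1})\cong A$. By the K\"unneth formula, the last term of \eqref{borel} has
$H^0=0$ and $H^1\cong H^0(X_A,\xi_A^2(x))$. Now take cohomology.
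\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The map $Y_E\to Y$ is proper. It is injective by \S2.2 and Lemma \ref{meet}, and
unramified by Lemma \ref{tangent}. So it is a closed immersion. By Lemma \ref{unobs}, we
need only study $Y$ at a map $f$ of type (ii).

Embed the analytic germ of $Y$ at $f$ over $B$ in $\Omega=B\times H^0(f^*T\cN)$. By Lemma
\ref{tangent}, the submanifold $Y_E$ has codimension at most $h^0(\xi^2(x))$ in $\Omega$.
If $\xi\notin\tX$ this number is zero, so $Y_E=Y=\Omega$ is smooth.

Let $\xi\in\tX$, so that $h^0(\xi^2(x))=1$. By Theorem \ref{psi}, $Y_H$ passes through $f$.
No branch of it lies in $Y_E$, since Hecke curves are dense in it. So $Y_E$ is a
hypersurface in $\Omega$, smooth over $B$. Choose fiber coordinates on $\Omega\to B$ such
that $Y_E$ is defined by the first one, $u_0$. The ideal of $Y$ is then $u_0\fa$ for an
ideal $\fa$, and $\fa$ vanishes on $Y_H$.

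We claim that \emph{if $w\in T_fY_E$ is killed by $du$ for all $u\in\fa$, then its image in
$T_\xi J$ is tangent to $\tX$.} View $w$ as a point with values in $A=\cc[\e]/(\e^2)$. Both
$u_0$ and $\fa$ vanish on it, and hence so does
\[ \frac{\partial(u_0u)}{\partial u_0}=u+u_0\frac{\partial u}{\partial u_0}
\qquad\text{for every }u\in\fa . \]
Thus $\partial/\partial u_0$ is a relative tangent vector of $Y/B$ along $w$, that is, a
section of $f_A^*T\cN$. Its reduction modulo $\e$ is not tangent to $Y_E$. By Lemma
\ref{tangent} it gives a section of $\xi_A^2(x)$ which is nonzero modulo $\e$. The zero
scheme of this section is a relative divisor of degree one, so it is a point $y_A\in X(A)$.
Then $\xi_A^2\cong\cO(y_A-x)$, so $\xi_A\in\tX(A)$, as claimed.

The map $Y_E\to J$ is a submersion and $\tX$ has codimension $g-1$ in $J$. By the claim
there are $u_1,\dots,u_{g-1}\in\fa$ such that $du_0,\dots,du_{g-1}$ are independent at $f$.
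We have inclusions of ideals
\[ (u_1,\dots,u_{g-1})\subset\fa\subset I(Y_H). \]
The first defines a smooth germ of codimension $g-1$ in $\Omega$. The codimension of $Y_H$
is also $(4g-4)+1-(3g-2)=g-1$. So the three ideals are equal, which gives
\eqref{normalform}.
\end{proof}

\end{document}
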